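\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tX}{\tilde X}
\newcommand{\tJ}{\tilde J}
\newcommand{\hb}{\hat\beta_n}
\newcommand{\tb}{\tilde\beta}
\newcommand{\hth}{\hat\theta_n}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{An elementary proof of asymptotic normality for least squares
estimators in ordinary differential equation models with numerical
error and measurement error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xue, Miao and Wu (2010) determined the limit law of the nonlinear least
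squares estimator in an ordinary differential equation model that is solved
by a numerical method of order $p$. The estimator is asymptotically normal
about the true parameter if the step size is $O(n^{-\lambda})$ with
$\lambda>1/(p\wedge4)$, and about a pseudo-true parameter for smaller
$\lambda$. We prove both cases by one short argument, which uses Taylor's
formula, Bernstein's inequality on a finite grid and the ordinary central
limit theorem. With no further assumptions it gives the threshold
$1/[2(p\wedge4)]$, which cannot be lowered in general. The argument also
gives asymptotic normality for the sieve estimator in models with a
time-varying coefficient, under conditions used in the original proof. A
counterexample shows that one of these conditions, a stability inequality
absent from the original statement, cannot be omitted.
\end{abstract}

\section{Introduction}

Rate constants in chemical kinetics, epidemiology and viral dynamics are
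commonly estimated by fitting an ordinary differential equation (ODE) to
noisy measurements [Bard (1974), Perelson and Nelson (1999)]. The available
methods include nonlinear least squares (NLS) [Jennrich (1969), Bard
(1974)], smoothing followed by gradient matching [Brunel (2008), Gugushvili
and Klaassen (2012)] and generalized profiling [Ramsay et al.\ (2007)]. NLS
usually has to be carried out with a numerical solution of the equation, and
the error of that solution can bias the estimate [Matsuda and Miyatake
(2019)].

On an interval $I=[t_0,T]$, we consider the model with constant parameters
\begin{equation}\label{const}
X'(t)=F\{t,X(t),\beta\},\qquad X(t_0)=x_0,
\end{equation}
and the model with an additional time-varying parameter
\begin{equation}\label{vary}
X'(t)=F\{t,X(t),\beta,\eta(t)\},\qquad X(t_0)=x_0.
\end{equation}
Here $X(t)\in\mathbb R^K$ and $\beta\in\cB\subset\mathbb R^k$. The initial
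value $x_0$ and the function $F$ are known, and $F$ is Lipschitz in the
state, uniformly in its other arguments. The true parameters are $\beta_0$
and $\eta_0$.

Xue, Miao and Wu (2010), cited below as XMW, analyzed the numerical and
measurement errors together. Their main result, Theorem 3.2 of that paper,
gives the limit law of the NLS estimator in \eqref{const} in two cases:
(i)~the numerical error is negligible, and (ii)~it need not be. The proof of
case (i) combines a uniform strong law based on covering numbers, a
multivariate Kolmogorov inequality for derivatives, a Donsker theorem and
the Z-estimation theorem of Pollard (1985). For case (ii), where the
centering changes with the sample size, the verification of Pollard's
conditions is omitted.

Another route to case (i) is to compare the estimator with the one based on
the exact solution. This works if the error in the averaged criterion is
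$o(n^{-1})$ [van der Vaart (1998), Theorem 5.23; Douc, Moulines and Ryd\'en
(2004)], or if the error in its gradient is $o(n^{-1/2})$ [Ogden (2017),
Griebel et al.\ (2019)]. Such comparisons rest on the asymptotic theory for
the exact criterion, and they do not cover case (ii). Ackerberg, Geweke and
Hahn (2009) and Kristensen and Salani\'e (2017) studied the bias of general
approximate estimators. For ODE models, Bhaumik and Ghosal (2017) treated
Bayesian estimation with a Runge--Kutta solver, and Ahmed and Yang (2026)
gave finite-sample bounds for estimation with approximate solutions and
sensitivities.

In this article we prove the whole theorem directly. A crude bound places
the estimator in a shrinking ball about $\beta_0$. On that ball the
numerical score differs from one fixed function by a negative power of $n$.
We can therefore afford to lose a logarithm, and a union bound over a single
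grid replaces empirical process theory. The same bound proves consistency.
We center at the pseudo-true parameter for every step size, so the two cases
need no separate treatment, and we bound the bias by the triangle
inequality. Neither the convergence of an empirical Hessian nor a central
limit theorem for arrays is needed.

The individual devices are classical. Bahadur (1966) combined a grid,
Bernstein's inequality and the Borel--Cantelli lemma; see He and Shao (1996)
for Bahadur representations of M-estimators. Linearizing the expected score
goes back to Huber (1967). Bounding the variance of the excess squared loss
by its mean appears in Barron (1991). The idea of controlling the derivative
of the numerical error by its size is taken from XMW, and we implement it
with the difference quotient of Landau (1913). Our contribution is the way
these devices are combined.

Section 2 records two consequences of identifiability. Section 3 states the
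main theorem, and Section 4 treats the sieve estimator for \eqref{vary}.
Section 5 gives two examples that mark the limits of these results, and
Section 6 concludes. The theorems are proved in the Appendix.

\section{Identifiability of ODE models}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix. The
observation time $t$ is random, $\|f\|_2=(E|f|^2)^{1/2}$, and
$\|f\|_\infty=\sup|f|$. The letter $C$ denotes constants that do not depend
on the sample size.

Let $X_\beta$ solve \eqref{const}, let $X_0$ be the true trajectory, and put
$\Delta(\beta)=\|X_\beta-X_0\|_2$. The model is \emph{identifiable at
$\beta_0$} if $\Delta$ vanishes on $\cB$ only at $\beta_0$. If, in addition,
$\cB$ is compact and $\Delta$ is continuous, then $\Delta$ is bounded away
from zero outside each neighborhood of $\beta_0$. Hence
\begin{equation}\label{id1}
\Delta(\beta_n)\to0\quad\text{implies}\quad\beta_n\to\beta_0 .
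\end{equation}
Suppose also that $X_\beta$ has bounded second derivatives in $\beta$ near
$\beta_0$ and that
\[
H=E(J^TJ),\qquad\text{where }
J=\partial X_\beta/\partial\beta^T\big|_{\beta=\beta_0},
\]
is nonsingular. Near $\beta_0$ we then have
$\Delta(\beta)=|H^{1/2}(\beta-\beta_0)|+O(|\beta-\beta_0|^2)$, and therefore
\begin{equation}\label{id2}
|\beta-\beta_0|\le C\Delta(\beta)\qquad\text{for all }\beta\in\cB .
\end{equation}

For a time-varying parameter, identifiability gives no such inequality. In
the model $X'=\eta$, adding $\cos(jt)$ to $\eta$ moves the solution by only
$O(1/j)$.

\section{ODE models with constant parameters}

\subsection{Measurement model and estimator}

We observe $n$ copies $(t_i,Y_i)$ of a pair $(t,Y)$ that satisfies
\begin{equation}\label{meas}
Y=X_0(t)+\eps,\qquad E(\eps\mid t)=0,\qquad E(\eps\eps^T\mid t)=\Sigma .
\end{equation}
For a function $g(t,Y)$, let $Pg$ be its expectation and $P_ng$ its sample
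mean. If $g$ depends on an estimator, the estimator is held fixed in $Pg$
and in $\|g\|_2$.

A numerical method produces values $X_j^h$ on a grid
$t_0=s_0<s_1<\cdots$ that ends at $T$ and has maximum step size $h$. Let
$\tX_\beta$ be the cubic Hermite interpolant with values $X_j^h$ and slopes
$F(s_j,X_j^h,\beta)$. The NLS estimator, taken to be measurable, and the
pseudo-true parameter are any minimizers
\[
\hb\in\mathop{\rm arg\,min}_{\beta\in\cB}P_n|Y-\tX_\beta|^2,\qquad
\tb\in\mathop{\rm arg\,min}_{\beta\in\cB}P|Y-\tX_\beta|^2 .
\]
Put $\tJ_\beta=\partial\tX_\beta/\partial\beta^T$ and
$\tilde H=E(\tJ_{\tb}^T\tJ_{\tb})$. The numerical score and the two
covariance matrices are
\[
\psi_\beta=\tJ_\beta^T(Y-\tX_\beta),\qquad
V_1=H^{-1}E(J^T\Sigma J)H^{-1},\qquad
\tilde V_1=\tilde H^{-1}P(\psi_{\tb}\psi_{\tb}^T)\tilde H^{-1}.
\]
Throughout, $r=p\wedge4=\min(p,4)$, where $p$ is the order of the method.

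\subsection{Asymptotic properties}

We use the following assumptions. The brackets give the corresponding labels
in XMW.
\begin{enumerate}
\item[C1.] The set $\cB$ is compact, and $X_\beta(t)$ is bounded on
$I\times\cB$. [A1, A2]
\item[C2.] The pairs $(t_i,Y_i)$ are i.i.d., and $Y$ is bounded. [A3, A9]
\item[C3.] The function $F$ and its partial derivatives in $(t,x)$ up to
order $p$ are continuous. The method has order $p$, that is,
$\max_j|X_j^h-X_\beta(s_j)|\le Ch^p$ for $\beta\in\cB$. [A4, A5]
\item[C4.] The model is identifiable at $\beta_0$. [A6]
\item[C5.] The first two derivatives in $\beta$ of $X_\beta(t)$ and of
$\tX_\beta(t)$ are continuous and bounded on $I\times\cB$. [A7, A8]
\item[C6.] The point $\beta_0$ is interior to $\cB$. [A10, or A11; see
Remark \ref{rem:ii}]
\item[C7.] The matrix $H$ is nonsingular. [Needed to define $V_1$ in A12]
\end{enumerate}
As in the proofs of XMW, the bounds in C3 and C5 are uniform in $\beta$ and
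$h$. Continuous differentiability of $X_\beta$ refers, as usual, to a
neighborhood of $\cB$. Thus $X_\beta(t)$ is Lipschitz in $\beta\in\cB$,
uniformly in $t$.

\begin{theorem}\label{thm:cons}
Let $h=O(n^{-\lambda})$ for some $\lambda>0$, and assume {\rm C1--C5}. Then
$\hb\to\beta_0$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $h=O(n^{-\lambda})$, and assume {\rm C1--C7}.
\begin{enumerate}
\item[\rm(i)] If $\lambda>1/(2r)$, then $\sqrt n(\hb-\beta_0)\dto N(0,V_1)$.
\item[\rm(ii)] For every $\lambda>0$,
\[
\sqrt n(\hb-\tb)\dto N(0,V_1),\qquad
|\tb-\beta_0|=O(h^r),\qquad |\tilde V_1-V_1|=O(h^{r/2}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.2 of XMW. There, part (i)
requires $\lambda>1/r$, and the bias bound in part (ii) is $O(h^{r/2})$. The
threshold $1/(2r)$ is also what the gradient condition of Ogden (2017) gives
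if the derivatives of $\tX_\beta$ are known to be accurate to order $h^r$.
We do not need that accuracy.
\end{remark}

\begin{remark}\label{rem:ii}
Both $\tilde V_1$ and $\tb$ depend on $n$, which affects the reading of part
(ii) in two ways. First, XMW write the limit as $N(0,\tilde V_1)$. Since
$\tilde V_1\to V_1$, our statement shows that the Prokhorov distance between
this law and that of $\sqrt n(\hb-\tb)$ tends to zero. It also gives
$\tilde V_1^{-1/2}\sqrt n(\hb-\tb)\dto N(0,I_k)$ when $V_1$ is nonsingular.
Second, XMW assume in this part that $\tb$, rather than $\beta_0$, is
interior. We read this as saying that $\tb$ stays away from the boundary,
because the conclusion can fail if $\tb$ is merely interior for each $n$
(Section 5.1). The assumption is then equivalent to C6, since
$\tb\to\beta_0$ under C1--C5 by \eqref{id1} and \eqref{bias}.
\end{remark}

\section{ODE models with both constant and time-varying parameters}

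\subsection{Measurement model and estimator}

Let $\theta=(\beta,\eta)$, and let $X_\theta$ and $\tX_\theta$ be the exact
and numerical solutions of \eqref{vary}. The data follow \eqref{meas} with
$X_0=X_{\theta_0}$, and $\Delta(\theta)=\|X_\theta-X_0\|_2$. Let
$B_1,\dots,B_N$ be the normalized B-splines of order $l+1$ on a partition of
$I$ with mesh $O(n^{-v})$, where $N=O(n^v)$ and $0<v<1/2$. Let
$\ell_n\to\infty$ at most polynomially in $n$, and put
\[
\cA_n=\Bigl\{\sum_i\alpha_iB_i:\max_i|\alpha_i|\le\ell_n\Bigr\},\qquad
\Theta_n=\cB\times\cA_n,\qquad
\delta_n=\sup_{\theta\in\Theta_n}\|\tX_\theta-X_\theta\|_\infty .
\]
The sieve estimator $\hth=(\hb,\hat\eta_n)$ minimizes $P_n|Y-\tX_\theta|^2$
over $\Theta_n$.

For a direction $u=(b,a)$, with $b\in\mathbb R^k$ and $a$ a function, write
$\|u\|=|b|+\|a\|_2$ and $|u|_t=\|u\|+|a(t)|$. The symbol $D$ denotes
differentiation in $\theta$.

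\subsection{Asymptotic properties}

The assumptions for this model are as follows.
\begin{enumerate}
\item[T1.] The set $\cB$ is compact, C2 and C6 hold, and $t$ has a density
bounded away from zero and infinity on $I$.
\item[T2.] The solution $X_\theta(t)$ is uniformly bounded. For $Z=X$ and
$Z=\tX$, the map $\theta\mapsto Z_\theta(t)$ is twice continuously
differentiable, with
\[
|DZ_\theta[u](t)|\le C|u|_t,\qquad
|D^2Z_\theta[u,u'](t)|\le C|u|_t|u'|_t .
\]
\item[T3.] There is $a^*=(a_1^*,\dots,a_k^*)^T$ such that the $K\times k$
matrix function $W$ defined by $Wb=DX_{\theta_0}[(b,-b^Ta^*)]$ satisfies
$E\{W^TDX_{\theta_0}[(0,a)]\}=0$ for all $a$. The matrix $H_2=E(W^TW)$ is
nonsingular. The functions $\eta_0$ and $a_j^*$ are H\"older smooth of order
$\varrho$, where $0<\varrho\le l+1$.
\end{enumerate}
In T2, $\beta$ ranges over a fixed neighborhood of $\cB$ and $\eta$ over the
convex hull of $\cA_n\cup\{\eta_0\}$. In T2 and T3, the functions $a$ range
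over the span of $\cA_n$, $\eta_0$ and the $a_j^*$.

Assumption T2 imposes the derivative bounds B4 and B5 of XMW on the sieve,
where they are used. It allows the derivative in $\eta$ to be an integral
operator, as it is for a solution of \eqref{vary}. It also allows a
multiplication operator, as in the calculations of XMW. Assumption T3
specifies the least favorable direction that their proof postulates. Their
limiting covariance is $V_2=H_2^{-1}E(W^T\Sigma W)H_2^{-1}$.

\begin{theorem}\label{thm:sieve}
Assume {\rm T1--T3} and $\delta_n\to0$, and put
$\rho_n^2=n^{v-1}\log n+n^{-2v\varrho}+\delta_n$. Then, almost surely,
$\Delta(\hth)=O(\rho_n)$ and
\begin{equation}\label{expand}
\hb-\beta_0=H_2^{-1}P_n(W^T\eps)+O\bigl(\rho_n^2+\|\hth-\theta_0\|^2\bigr).
\end{equation}
Suppose further that $v>1/(4\varrho)$ and $\delta_n=o(n^{-1/2})$. Then
$\sqrt n(\hb-\beta_0)\dto N(0,V_2)$ provided that
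$\|\hth-\theta_0\|=o_p(n^{-1/4})$. This last condition holds if
\begin{equation}\label{stable}
\|\theta-\theta_0\|\le C\{\Delta(\theta)+n^{-v\varrho}\}
\qquad\text{for all }\theta\in\Theta_n .
\end{equation}
\end{theorem}

\begin{remark}
The proof of Theorem 4.3 of XMW takes $\delta_n=O(h^r)$ and relies, through
their Theorem 4.2, on an inequality of the form \eqref{stable}. With these
two inputs, Theorem \ref{thm:sieve} gives their conclusion for all
$\lambda>1/(2r)$. However, \eqref{stable} is not among their hypotheses, and
it does not follow from identifiability. We therefore do not claim their
Theorem 4.3 as printed. Section 5.2 shows that its conclusion can fail.
\end{remark}

\section{Examples}

In both examples $t$ is uniform on $I=[0,1]$, $x_0=0$, and the solver is the
classical fourth-order Runge--Kutta method with equal steps. The right-hand
sides do not involve the state, so the method reduces to Simpson's rule.

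\subsection{The step size and the boundary}

Let $X'=\beta+4t^3$, with bounded errors of positive variance. Simpson's
rule is exact at the grid points, and
$X_\beta(t)-\tX_\beta(t)=(t-s_j)^2(t-s_{j+1})^2$ on $[s_j,s_{j+1}]$.
Projecting this error on the function $t$ gives, for small $h$,
\[
\tb-\beta_0=3\int_0^1t\,(X_\beta-\tX_\beta)(t)\,dt=h^4/20 .
\]
If $\beta_0$ is interior and $h\sim n^{-1/8}$, Theorem \ref{thm:main}(ii)
yields $\sqrt n(\hb-\beta_0)\dto N(1/20,V_1)$. Thus neither the bias bound
nor the threshold $1/(2r)$ can be improved in general.

If instead $\cB=[\beta_0,\beta_0+1]$ and $h\sim n^{-1/4}$, then $\tb$ is
interior for every $n$. But $\sqrt n(\hb-\tb)\ge-\sqrt n\,h^4/20\to0$, so
there is no nondegenerate normal limit.

\subsection{Failure of normality for the sieve estimator}

Let $\phi$ be smooth, increasing and bounded, with bounded derivatives and
with $\phi(z)=z$ on $[-1,1]$. Consider
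\[
X_1'=\phi(\eta),\qquad X_2'=\beta+\phi(\eta)^2,\qquad
\cB=[-1,1],\qquad\theta_0=(0,0),
\]
with $(t,Y)$ uniform on $[0,1]\times[-1,1]^2$. Use linear splines on
$q=\lceil n^{1/4}\rceil$ equal cells, with $\ell_n=\log n$ and $h=q^{-8}$.
The model is identifiable at $\theta_0$ among all continuous $\eta$. The
values $v=1/4$, $\varrho=2$ and $\lambda=2$ meet the rate conditions in
Theorem 4.3 of XMW.

\begin{proposition}\label{prop}
This model satisfies {\rm T1--T3} with $V_2=1$ and $\delta_n=O(1/n)$.
Nevertheless, $\sqrt n(\hb-\beta_0)$ does not converge to any centered
normal law.
\end{proposition}

\section{Discussion}

The numerical error enters our proof in two places. It shifts the center
from $\beta_0$ to $\tb$, and for least squares this shift is controlled by
the error in the solution alone. It also perturbs the score, but after
centering any polynomial accuracy of the score suffices. Treating the two
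effects separately shortens the proof and weakens the step size condition.
For a fourth-order method, the number of steps need only be of larger order
than $n^{1/8}$, rather than $n^{1/4}$.

Like XMW, we have assumed bounded responses and a known initial value. For
time-varying parameters, Proposition \ref{prop} shows that the term
$\|\hth-\theta_0\|^2$ cannot be removed from \eqref{expand}. Bounding that
term requires a stability estimate for the particular equation, and we have
not determined the convergence rate of $\hat\eta_n$.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Proofs}

\begin{lemma}\label{lem:num}
Under {\rm C1} and {\rm C3}, $\|\tX_\beta-X_\beta\|_\infty\le Ch^r$ for all
$\beta\in\cB$.
\end{lemma}

\begin{proof}
Differentiating \eqref{const} shows that the $r$th time derivative of
$X_\beta$ is uniformly bounded. On $[s_j,s_{j+1}]$, let $\pi$ be the Taylor
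polynomial of $X_\beta$ of degree $r-1$ at $s_j$. Then $X_\beta-\pi=O(h^r)$
and $X_\beta'-\pi'=O(h^{r-1})$. By C3 and the Lipschitz property of $F$, the
cubic $\tX_\beta-\pi$ has endpoint values $O(h^r)$ and endpoint slopes
$O(h^{r-1})$. By Hermite's formula it is $O(h^r)$ on the whole interval.
\end{proof}

\begin{lemma}\label{lem:grid}
Let the observations be i.i.d., and fix $c\ge1$. For each $n$, let
$\{g_\gamma\}$ be a nonrandom family of functions indexed by a subset of
$\mathbb R^{m}$ of diameter at most $n^c$, where $m\ge1$ may depend on $n$.
Suppose that $\|g_\gamma\|_\infty\le c$ and
$\|g_\gamma-g_{\gamma'}\|_\infty\le n^c|\gamma-\gamma'|$. Put
$\kappa=(m\log n/n)^{1/2}$. Then, almost surely for all large $n$,
\[
|(P_n-P)g_\gamma|\le C\kappa(\|g_\gamma\|_2+\kappa)
\qquad\text{for every }\gamma .
\]
\end{lemma}

\begin{proof}
Bernstein's inequality [Boucheron, Lugosi and Massart (2013), Theorem 2.10]
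states that, for a single function with $|g|\le c$ and any $x>0$,
\[
\Pr\bigl\{|(P_n-P)g|>\|g\|_2(2x/n)^{1/2}+cx/n\bigr\}\le2e^{-x}.
\]
Choose a maximal $n^{-c-1}$-separated set of indices. By comparing volumes,
it has at most $(1+2n^{2c+1})^m\le n^{(2c+2)m}$ points when $n\ge3$. With
$x=(2c+4)m\log n$, the claimed bound holds at all these points except with
probability $2n^{-2}$, which is summable. Every $g_\gamma$ is uniformly
within $1/n$ of a function at one of these points, and
$1/n\le\min(\kappa,\kappa^2)$. The Borel--Cantelli lemma completes the
proof.
\end{proof}

We apply Lemma \ref{lem:grid} to vector-valued functions one coordinate at a
time. In the next three proofs, bounds that involve the data hold almost
surely for large $n$. In the first two,
\[
\delta=h^r,\qquad\kappa=(k\log n/n)^{1/2},\qquad\rho=\kappa+\delta^{1/2}.
\]

\begin{proof}[Proof of Theorem \ref{thm:cons}]
The excess loss $M_\beta=|Y-X_\beta|^2-|\eps|^2$ is bounded and Lipschitz in
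$\beta$. It satisfies $PM_\beta=\Delta(\beta)^2$ and
$\|M_\beta\|_2\le C\Delta(\beta)$. By Lemma \ref{lem:num}, replacing $\tX$
by $X$ changes the least squares criterion by at most $C\delta$. Hence
$P_nM_{\hb}\le P_nM_{\beta_0}+C\delta=C\delta$, and Lemma \ref{lem:grid}
gives
\begin{equation}\label{rate}
\Delta(\hb)^2\le C\{\delta+\kappa\Delta(\hb)+\kappa^2\},
\qquad\text{so that}\qquad\Delta(\hb)\le C\rho .
\end{equation}
Now apply \eqref{id1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, we locate the two minimizers. By \eqref{meas}, $\tb$ minimizes
$\|\tX_\beta-X_0\|_2$. Lemma \ref{lem:num} therefore gives
\begin{equation}\label{bias}
\Delta(\tb)\le\|\tX_{\tb}-X_0\|_2+C\delta
\le\|\tX_{\beta_0}-X_0\|_2+C\delta\le2C\delta .
\end{equation}
Thus $|\tb-\beta_0|=O(\delta)$ by \eqref{id2}. By \eqref{rate} and C6, both
$\hb$ and $\tb$ lie in a ball $U_n$ about $\beta_0$ of radius $C\rho$,
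contained in the interior of $\cB$. They satisfy the normal equations
$P_n\psi_{\hb}=0$ and $P\psi_{\tb}=0$.

Second, we approximate the score. Let $\delta^{1/2}\le s\le\rho$ and
$|\beta-\beta_0|\le Cs$. For a unit vector $b$, Taylor's formula and Lemma
\ref{lem:num} give
\[
s\tJ_\beta b=\tX_{\beta+sb}-\tX_\beta+O(s^2)
=X_{\beta+sb}-X_\beta+O(s^2)=sJb+O(s^2).
\]
Hence, uniformly in $(t,Y)$ and in such $\beta$,
\begin{equation}\label{score}
\tJ_\beta=J+O(s),\qquad\tX_\beta=X_0+O(s),\qquad\psi_\beta=J^T\eps+O(s).
\end{equation}
Taking $\beta=\tb$ and $s=\delta^{1/2}$, and using C7, we obtain
$\tilde V_1=V_1+O(\delta^{1/2})$.

Third, we compare the normal equations, using \eqref{score} with $s=\rho$.
The expected score $P\psi_\beta=E\{\tJ_\beta^T(X_0-\tX_\beta)\}$ has
derivative
\[
-E(\tJ_\beta^T\tJ_\beta)+O(\|X_0-\tX_\beta\|_\infty)=-H+O(\rho)
\qquad\text{on }U_n .
\]
Integrate this derivative from $\hb$ to $\tb$, use the normal equations, and
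apply Lemma \ref{lem:grid} to $\{\psi_\beta-J^T\eps:\beta\in U_n\}$. These
three steps give
\[
\{H+O(\rho)\}(\hb-\tb)=P\psi_{\tb}-P\psi_{\hb}=(P_n-P)\psi_{\hb}
=P_n(J^T\eps)+O(\kappa\rho).
\]
For every $\lambda>0$ we have $\sqrt n\,\kappa\rho=\rho(k\log n)^{1/2}\to0$.
The central limit theorem for the i.i.d.\ mean $P_n(J^T\eps)$ now proves
(ii). If $\lambda>1/(2r)$, then
$\sqrt n|\tb-\beta_0|=O(\sqrt n\,\delta)\to0$, which proves (i).
\end{proof}

This completes the proof of the main theorem. For the sieve estimator we use
two standard facts about splines. A H\"older function of order
$\varrho\le l+1$ is uniformly within $O(n^{-v\varrho})$ of a spline
[Schumaker (1981), Section 6.4]. Also, for arbitrary knots and with constants
that depend only on $l$,
\begin{equation}\label{spline}
\Bigl\|\sum_i\alpha_iB_i\Bigr\|_\infty\asymp\max_i|\alpha_i|,\qquad
\int\Bigl(\sum_i\alpha_iB_i\Bigr)^2\asymp\sum_i\alpha_i^2\int B_i
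\end{equation}
[DeVore and Lorentz (1993), Chapter 5, Theorem 4.2]. As in Shen (1997), we
perturb the estimator along a sieve approximation of the least favorable
direction.

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Let $\eta_n$ and $a_n$ be the spline approximations of $\eta_0$ and $a^*$.
Their coefficients are bounded by \eqref{spline}. Thus
$\theta_n=(\beta_0,\eta_n)\in\Theta_n$, and $\Delta(\theta_n)\le C\rho_n$ by
T2. We use Lemma \ref{lem:grid} with spline coefficients as coordinates. Its
hypotheses follow from T2 and \eqref{spline}, with $m=O(N)$ and
$\kappa=O(\rho_n)$.

The excess loss $M_\theta=|Y-X_\theta|^2-|\eps|^2$ satisfies
$P_nM_{\hth}\le P_nM_{\theta_n}+C\delta_n$. Applying the lemma to both sides
gives $\Delta(\hth)^2\le C\{\rho_n\Delta(\hth)+\rho_n^2\}$. Hence
$\Delta(\hth)=O(\rho_n)$.

Put $R=\rho_n+\|\hth-\theta_0\|$, and fix an open ball $U\subset\cB$ about
$\beta_0$. If $\hb\notin U$, then $R$ is bounded away from zero and
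\eqref{expand} is trivial. So let $\hb\in U$. Fix a coordinate vector $b$,
and put $u_n=(b,-b^Ta_n)$. Obtain $\hat u$ from $u_n$ by setting the $i$th
spline coefficient to zero whenever the $i$th coefficient of $\hat\eta_n$ is
$\pm\ell_n$. For those $i$, the coefficient of $\hat\eta_n-\eta_n$ has
modulus at least one. Therefore \eqref{spline} and T1 give
$\|\hat u-u_n\|\le C\|\hat\eta_n-\eta_n\|_2\le CR$. Since
$\hth+s\hat u\in\Theta_n$ for small $|s|$, we have the normal equation
\[
P_n\psi_{\hth,\hat u}=0,\qquad\text{where }
\psi_{\theta,u}=(D\tX_\theta[u])^T(Y-\tX_\theta).
\]

The difference quotient between $\theta_n$ and $\theta_n+\rho_nu_n$ shows,
as for \eqref{score}, that
$D\tX_{\theta_n}[u_n]=DX_{\theta_n}[u_n]+O(\rho_n)$ uniformly in $t$. By T2
and the boundedness of $u_n$,
\[
\|D\tX_{\hth}[\hat u]-D\tX_{\theta_n}[u_n]\|_2\le CR,\qquad
\|DX_{\theta_n}[u_n]-Wb\|_2\le C\rho_n .
\]
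Consequently,
\begin{equation}\label{close}
\|D\tX_{\hth}[\hat u]-Wb\|_2\le CR,\qquad\|\tX_{\hth}-X_0\|_2\le CR .
\end{equation}
Apply Lemma \ref{lem:grid} to the functions $\psi_{\theta,u}-(Wb)^T\eps$,
where $\theta\in U\times\cA_n$ and $u=(b,a)$ has spline coefficients no
larger in modulus than those of $u_n$. By \eqref{close} and the normal
equation,
\[
-P\psi_{\hth,\hat u}=(P_n-P)\psi_{\hth,\hat u}=b^TP_n(W^T\eps)+O(R^2).
\]
On the other hand,
\begin{align*}
-P\psi_{\hth,\hat u}&=P\{(Wb)^T(X_{\hth}-X_0)\}+O(R^2)\\
&=P\{(Wb)^TDX_{\theta_0}[\hth-\theta_0]\}+O(R^2)
=b^TH_2(\hb-\beta_0)+O(R^2).
\end{align*}
The first equality uses \eqref{close}, the Cauchy--Schwarz inequality and
$\delta_n\le R^2$. The second uses Taylor's formula, the boundedness of $W$
and $E|u|_t^2\le4\|u\|^2$. The third is the orthogonality in T3. Comparing
the two expressions proves \eqref{expand}.

Under the further conditions, $\rho_n^2=o(n^{-1/2})$, so the limit law
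follows from \eqref{expand} and the central limit theorem. Finally,
\eqref{stable} implies $\|\hth-\theta_0\|=O(\rho_n)=o(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Assumption T1 is clear. Since
$DX_{\theta_0}[(b,a)](t)=(\int_0^ta,\,bt)^T$, assumption T3 holds with
$a^*=0$ and $W=(0,t)^T$, which gives $V_2=1$. Differentiating under the
integral proves T2 for $X$. For $\tX$, note that the interpolated Simpson
integral of a function $f$ is linear in $f$ and bounded by
$Ch\sum_j\max_{[s_j,s_{j+1}]}|f|$. The grid contains the knots, so a linear
spline $a$ satisfies $h\max a^2\le4\int a^2$ on each step. This proves T2
for $\tX$. The integrands have Lipschitz constant $O(q\ell_n)$, so
$\delta_n=O(q\ell_nh)=O(1/n)$.

Suppose that $\sqrt n\,\hb$ has a centered normal limit. Write
$Y=(Y^{(1)},Y^{(2)})^T$, $X_{\hth}=(\hat X_1,\hat X_2)^T$ and
$Q(t)=\int_0^t\phi(\hat\eta_n)^2$, so that $\hat X_2=\hb t+Q$. Let
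$Z_n=\sqrt nP_n(tY^{(2)})$ and $Z_n'=Z_n-\sqrt nP_n(tQ)\le Z_n$. The normal
equation for $\beta$ gives $Z_n'=\sqrt n\,\hb P_n(t^2)+o_p(1)$. Both $Z_n$
and $Z_n'$ thus have symmetric limit laws, so the nonnegative variable
$\arctan Z_n-\arctan Z_n'$ has mean tending to zero. By tightness,
$P_n(tQ)=o_p(n^{-1/2})$. Since $Q$ is nonnegative and nondecreasing,
\[
Q(1/2)\,P_n(t1_{\{t\ge1/2\}})\le P_n(tQ),\qquad P_nQ\le Q(1/2)+2P_n(tQ).
\]
As $n\sim q^4$, it follows that
\[
\omega:=Q(1/2)^{1/2}=o_p(1/q),\qquad P_n|\hat X_2|=O_p(q^{-2}).
\]
With probability tending to one, $|\hat\eta_n|<1$ on $[0,3/q]$. Indeed,
otherwise $|\hat\eta_n|\ge1/2$ on a quarter of one of these cells, which
forces $\omega^2\ge1/(16q)$.

Let $a$ be the linear spline equal to $q$ at $1/q$, to $-q$ at $2/q$ and to
zero at the other knots. Then $\|a\|_2=O(q^{1/2})$. The function
$A(t)=\int_0^ta$ is a fixed nonzero function of $qt$ and vanishes outside
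$[0,3/q]$. Put $G(t)=2\int_0^t\hat\eta_na$. For small $|s|$, adding $sa$ to
$\hat\eta_n$ changes the integrands by piecewise quadratics, on which the
solver is exact. The normal equation in this direction therefore reads
\[
P_n(Y^{(1)}A)=P_n(\hat X_1A)+P_n(\hat X_2G)-P_n(Y^{(2)}G)+O_p(1/n).
\]
Each of the first three terms on the right is $O_p(\omega q^{-3/2})$. For
the first, $|\hat X_1|\le\omega(3/q)^{1/2}$ on $[0,3/q]$ and
$P_n|A|=O_p(1/q)$. For the second, $\|G\|_\infty\le2\omega\|a\|_2$. For the
third, let $S(z)=P_n(Y^{(2)}1_{\{t\ge z\}})$. Then $ES(z)^2\le1/n$, and
\[
|P_n(Y^{(2)}G)|=2\Bigl|\int\hat\eta_naS\Bigr|
\le2\omega\Bigl(\int a^2S^2\Bigr)^{1/2}=O_p\{\omega(q/n)^{1/2}\}.
\]
Hence $q^{5/2}P_n(Y^{(1)}A)\to0$ in probability. But this variable is a sum
of independent centered terms, each bounded by $Cq^{-3/2}$, and its variance
tends to a positive constant. By Lindeberg's theorem it has a nondegenerate
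normal limit, which is a contradiction.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
\setlength{\parskip}{2pt}

\hspace*{-1.5em}\textsc{Ackerberg, D., Geweke, J.} and \textsc{Hahn, J.}
(2009). Comments on ``Convergence properties of the likelihood of computed
dynamic models.'' \textit{Econometrica} \textbf{77} 2009--2017.

\textsc{Ahmed, A.} and \textsc{Yang, Y.} (2026). In-context estimation and
prediction for parametric ODEs. arXiv:2611.21268.

\textsc{Bahadur, R. R.} (1966). A note on quantiles in large samples.
\textit{Ann. Math. Statist.} \textbf{37} 577--580.

\textsc{Bard, Y.} (1974). \textit{Nonlinear Parameter Estimation}. Academic
Press, New York.

\textsc{Barron, A. R.} (1991). Complexity regularization with application to
artificial neural networks. In \textit{Nonparametric Functional Estimation
and Related Topics} 561--576. Kluwer, Dordrecht.

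\textsc{Bhaumik, P.} and \textsc{Ghosal, S.} (2017). Efficient Bayesian
estimation and uncertainty quantification in ordinary differential equation
models. \textit{Bernoulli} \textbf{23} 3537--3570.

\textsc{Boucheron, S., Lugosi, G.} and \textsc{Massart, P.} (2013).
\textit{Concentration Inequalities}. Oxford Univ. Press, Oxford.

\textsc{Brunel, N.} (2008). Parameter estimation of ODE's via nonparametric
estimators. \textit{Electron. J. Stat.} \textbf{2} 1242--1267.

\textsc{DeVore, R. A.} and \textsc{Lorentz, G. G.} (1993).
\textit{Constructive Approximation}. Springer, Berlin.

\textsc{Douc, R., Moulines, \'E.} and \textsc{Ryd\'en, T.} (2004).
Asymptotic properties of the maximum likelihood estimator in autoregressive
models with Markov regime. \textit{Ann. Statist.} \textbf{32} 2254--2304.

\textsc{Griebel, M., Heiss, F., Oettershagen, J.} and \textsc{Weiser, C.}
(2019). Maximum approximated likelihood estimation. arXiv:1908.04110.

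\textsc{Gugushvili, S.} and \textsc{Klaassen, C. A. J.} (2012).
$\sqrt n$-consistent parameter estimation for systems of ordinary
differential equations: Bypassing numerical integration via smoothing.
\textit{Bernoulli} \textbf{18} 1061--1098.

\textsc{He, X.} and \textsc{Shao, Q.-M.} (1996). A general Bahadur
representation of M-estimators and its application to linear regression with
nonstochastic designs. \textit{Ann. Statist.} \textbf{24} 2608--2630.

\textsc{Huber, P. J.} (1967). The behavior of maximum likelihood estimates
under nonstandard conditions. In \textit{Proc. Fifth Berkeley Symp. Math.
Statist. Probab.} \textbf{1} 221--233. Univ. California Press, Berkeley.

\textsc{Jennrich, R. I.} (1969). Asymptotic properties of non-linear least
squares estimators. \textit{Ann. Math. Statist.} \textbf{40} 633--643.

\textsc{Kristensen, D.} and \textsc{Salani\'e, B.} (2017). Higher-order
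properties of approximate estimators. \textit{J. Econometrics} \textbf{198}
189--208.

\textsc{Landau, E.} (1913). Einige Ungleichungen f\"ur zweimal
differentiierbare Funktionen. \textit{Proc. London Math. Soc. (2)}
\textbf{13} 43--49.

\textsc{Matsuda, T.} and \textsc{Miyatake, Y.} (2019). Estimation of
ordinary differential equation models with discretization error
quantification. arXiv:1907.10565.

\textsc{Ogden, H.} (2017). On asymptotic validity of naive inference with an
approximate likelihood. \textit{Biometrika} \textbf{104} 153--164.

\textsc{Perelson, A. S.} and \textsc{Nelson, P. W.} (1999). Mathematical
analysis of HIV-1 dynamics in vivo. \textit{SIAM Rev.} \textbf{41} 3--44.

\textsc{Pollard, D.} (1985). New ways to prove central limit theorems.
\textit{Econometric Theory} \textbf{1} 295--314.

\textsc{Ramsay, J. O., Hooker, G., Campbell, D.} and \textsc{Cao, J.}
(2007). Parameter estimation for differential equations: A generalized
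smoothing approach. \textit{J. R. Stat. Soc. Ser. B} \textbf{69} 741--796.

\textsc{Schumaker, L. L.} (1981). \textit{Spline Functions: Basic Theory}.
Wiley, New York.

\textsc{Shen, X.} (1997). On methods of sieves and penalization.
\textit{Ann. Statist.} \textbf{25} 2555--2591.

\textsc{van der Vaart, A. W.} (1998). \textit{Asymptotic Statistics}.
Cambridge Univ. Press, Cambridge.

\textsc{Xue, H., Miao, H.} and \textsc{Wu, H.} (2010). Sieve estimation of
constant and time-varying coefficients in nonlinear ordinary differential
equation models by considering both numerical error and measurement error.
\textit{Ann. Statist.} \textbf{38} 2351--2387.

\endgroup
\end{document}
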